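\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\md}{md}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}

\begin{document}

\title[Removable sets and reciprocal norm fields]{A short proof of the Ikonen--Romney theorem on removable sets and reciprocal norm fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikonen and Romney proved that a norm field on a planar domain defines a reciprocal metric surface if its zero set is removable for conformal mappings, and that the converse holds if the field decays quickly near its zero set. We give short proofs of both statements in their original generality. The main step is to approximate the coordinate functions in energy by functions that are locally constant near the zero set. No uniformization theorem or potential theory for metric surfaces is used.
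\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{metric surface} is a topological $2$-manifold with a metric whose Hausdorff $2$-measure is locally finite. A homeomorphism of metric surfaces is \emph{quasiconformal} if it changes the modulus of path families by at most a fixed factor. Rajala \cite{Raj17} characterized the metric surfaces homeomorphic to the plane that are quasiconformal images of planar domains. His condition, \emph{reciprocality}, consists of two upper bounds on modulus; see Definition \ref{def:reciprocal}. It can fail for a surface obtained from the plane by a weight that vanishes on a Cantor set \cite[Example 2.1]{Raj17}.

Ikonen and Romney \cite{IR22} determined which zero sets never cause such a failure. Identify $\mathbb{R}^2$ with $\C$. A compact set $E\subset\C$ is \emph{removable for conformal mappings}, or briefly \emph{removable}, if the only conformal embeddings of $\C\setminus E$ into the sphere $\Sph$ are restrictions of M\"obius transformations. They showed that removability of the zero set implies reciprocality, and that for rapidly decaying weights the two are equivalent. The purpose of this paper is to give a simpler proof of this characterization.

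\subsection{Setting and main results}

A \emph{norm field} on a domain $\Omega\subset\C$ is a family $N=(N_x)_{x\in\Omega}$ of seminorms on $\mathbb{R}^2$. We write
\[
\omega(x)=\min_{|v|=1}N_x(v),\qquad L(x)=\max_{|v|=1}N_x(v),\qquad E=\{x\in\Omega: N_x=0\}.
\]

\begin{defi}[{\cite[Definition 3.1]{IR22}}]
The field $N$ is \emph{admissible} if
\begin{enumerate}
\item $x\mapsto N_x(v)$ is lower semicontinuous for each $v$;
\item $L$ is locally bounded;
\item on each compact subset of $\Omega$ we have $L\le H\omega$ for some constant $H\geq 1$;
\item $E$ is compact and $\Omega\setminus E$ is connected.
\end{enumerate}
\end{defi}

An admissible field gives the pseudometric
\[
d(x,y)=\inf_\gamma\int N_{\gamma(t)}(\gamma'(t))\,dt,
\]
where $\gamma$ runs over the absolutely continuous paths from $x$ to $y$ in $\Omega$. Let $(X,d)$ be the metric space obtained by identifying points at distance zero, and let $\pi_N\colon\Omega\to X$ be the quotient map. We call $N$ \emph{reciprocal} if $X$ is a reciprocal metric surface. The following are Theorems 1.3 and 1.4 of \cite{IR22}, the second in the stronger form noted there after its statement.

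\begin{thm}\label{thm:main}
Let $N$ be an admissible norm field whose zero set $E$ is removable for conformal mappings. Then $N$ is reciprocal. More precisely, $\pi_N$ is a locally quasiconformal homeomorphism, and $X$ satisfies Definition \ref{def:reciprocal} with $\kappa=4$.
\end{thm}

\begin{thm}\label{thm:converse}
Let $N$ be an admissible norm field with zero set $E$. If $N$ is reciprocal and $\Ha^1_d(\pi_N(E))=0$, then $E$ is removable for conformal mappings.

In particular, let $E\subset\Omega$ be compact with $\Omega\setminus E$ connected. If the field $N_x=\min\{1,\dist(x,E)^p\}\,|\cdot|$ is reciprocal for some $p>\max\{\dim_{\Ha}E-1,0\}$, then $E$ is removable.
\end{thm}

The difficulty in Theorem \ref{thm:main} is that a path of finite $d$-length may move in or near $E$ at almost no cost, and so be very irregular in the Euclidean metric. One has to show that such paths have modulus zero in $X$. A smooth function that is locally constant near $E$ is unaffected by this problem. It is Lipschitz along every $d$-rectifiable path, and its energy in $X$ is locally comparable to its Dirichlet integral, however fast $N$ decays. If $E$ is removable, the coordinate functions are limits in energy of such functions. Fuglede's lemma, applied in $X$, then shows that the coordinates are absolutely continuous along almost every path. After this, moduli can be compared by a change of variables.

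The proof in \cite{IR22} is organized differently. It reduces to conformal weights on the whole plane, computes the two moduli of a rectangle in $X$, and identifies the extremal functions on $X$ with conjugate harmonic functions. It relies on Rajala's uniformization theorem \cite{Raj17}, the continuous minimizers of Rajala and Romney \cite{RR19}, a version for monotone maps of a theorem of Williams \cite{Wil12}, Ikonen's local-to-global theorem \cite{Iko22}, and Moore's decomposition theorem. None of these is needed here, nor is any lemma of \cite{IR22}. The later characterizations of removable sets by Ntalampekos \cite{Nta24} take the Ikonen--Romney theorem as an input.

Several ingredients below are due to others. The approximation in Lemma \ref{lem:approx} is a planar form of a theorem of Hedberg \cite[Theorem 1]{Hed74}. We prove it from the definition of removability, using the slit mappings that also appear in \cite{AB50} and \cite{IR22}. Section \ref{sec:metric} condenses arguments from \cite[Section 3]{IR22}. Straightening a field of norms by an ellipse field and the Beltrami equation goes back, in this subject, to \cite{Raj17,Rom19,Iko22}. For Theorem \ref{thm:converse} we keep the idea of \cite{IR22} of transporting line segments to $X$ by a conformal map. We apply it to small squares, in the spirit of \cite[Example 2.1]{Raj17}, which removes the appeal to uniformization. Our contribution is to replace the quadrilateral criterion of \cite{IR22}, and the theory behind it, by the approximation argument of Lemma \ref{lem:ac}. We do not treat the further results of \cite{IR22} on unbounded norm fields and on factorization.

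\subsection{Outline}

Section \ref{sec:prelim} states the standard results that we use. Section \ref{sec:metric} describes the topology, length and area of $X$. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:converse} in Section \ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and modulus}

Lebesgue measure is denoted by $\Le^n$ and Hausdorff measure by $\Ha^n$, normalized so that $\Ha^n=\Le^n$ on $\mathbb{R}^n$. A subscript $d$ refers to the metric of $X$; lengths and moduli in the plane that have no subscript are Euclidean. We use the convention $0\cdot\infty=0$.

Paths are defined on compact intervals. A Borel function $\rho\ge0$ is \emph{admissible} for a path family $\Gamma$ if $\int_\gamma\rho\,ds\ge1$ for every rectifiable $\gamma\in\Gamma$. The \emph{modulus} $\Mod\Gamma$ is the infimum of $\int\rho^2\,d\Ha^2$ over such $\rho$. A property holds for \emph{almost every path} if the paths that lack it form a family of modulus zero. Discarding such a family does not change modulus. We use the following facts \cite[Section 5.2]{HKST15}.
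\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $\Ha^2(Z)=0$, then almost every path, parametrized by arc length, spends zero time in $Z$.
\item\label{M2} (Fuglede's lemma.) Let $g,g_n\ge0$ be Borel functions in $L^2$ with $g_n\to0$ in $L^2$. After passing to a subsequence, $\int_\gamma g\,ds<\infty$ and $\int_\gamma g_n\,ds\to0$ for almost every path $\gamma$.
\end{enumerate}
The length of any path $\gamma$ in a metric space equals $\int\#\gamma^{-1}(y)\,d\Ha^1(y)$ \cite[2.10.13]{Fed69}. This has the following consequence.
\begin{enumerate}[label=(M\arabic*),start=3]
\item\label{M3} If $Z$ is closed and $\Ha^1(Z)=0$, then the length of $\gamma$ is the sum of the lengths of its maximal subpaths outside $Z$. If this sum is finite, line integrals over $\gamma$ decompose in the same way.
\end{enumerate}

\subsection{Metric derivatives}

For a seminorm $S$ let $J_2(S)=\pi/\Le^2(\{S\le1\})$, which is zero if $S$ is not a norm. Let $h$ be a locally Lipschitz map from a planar domain to a metric space. Kirchheim \cite{Kir94} proved that for almost every $x$ the limit
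\[
\md_xh(v)=\lim_{t\to0}\frac{d(h(x+tv),h(x))}{|t|}
\]
exists for all $v$ and is a seminorm, and that for Borel functions $\rho\ge0$
\begin{equation}\label{eq:kirchheim}
\int\rho(x)J_2(\md_xh)\,d\Le^2(x)=\int\sum_{x\in h^{-1}(y)}\rho(x)\,d\Ha^2(y).
\end{equation}

\subsection{Reciprocality and quasiconformal mappings}

Let $\Gamma(A_1,A_2;A)$ be the family of paths in $A$ from $A_1$ to $A_2$. A \emph{quadrilateral} $Q$ is a homeomorphic image of a closed square, with sides $\xi_1,\dots,\xi_4$ in cyclic order.

\begin{defi}\label{def:reciprocal}
A metric surface $X$ is \emph{reciprocal} if there is $\kappa\ge1$ such that
\begin{equation}\label{eq:quad}
\Mod\Gamma(\xi_1,\xi_3;Q)\,\Mod\Gamma(\xi_2,\xi_4;Q)\le\kappa
\end{equation}
for every quadrilateral $Q\subset X$, and if
\begin{equation}\label{eq:point}
\lim_{r\to0}\Mod\Gamma\bigl(\overline B(q,r),X\setminus B(q,R);\overline B(q,R)\bigr)=0
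\end{equation}
whenever $q\in X$, $R>0$ and $X\setminus B(q,R)\ne\emptyset$.
\end{defi}

In the Euclidean plane the product in \eqref{eq:quad} equals $1$, and the paths joining concentric circles of radii $a<b$ have modulus $2\pi/\log(b/a)$.

If $\mu\colon\C\to\C$ is measurable and $\|\mu\|_\infty<1$, there is a quasiconformal homeomorphism $f$ of $\C$ with $f_{\bar z}=\mu f_z$ almost everywhere \cite[Chapter 5]{AIM09}. Such a map is almost everywhere differentiable with Jacobian $J_f>0$, obeys the change of variables formula, and is absolutely continuous along almost every path \cite[Sections 28 and 32--33]{Vai71}.

\subsection{Conformal mappings and removable sets}

We use three classical facts about planar domains. The last two are needed only for Theorem \ref{thm:converse}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $D\subset\Sph$ be a domain containing $\infty$. The conformal embeddings of $D$ of the form $z+O(1/z)$ at $\infty$ form a compact family. If $D$ is bounded by finitely many disjoint analytic Jordan curves, one of these embeddings maps $D$ onto the complement of finitely many vertical segments \cite[Section V.2]{Gol69}.
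\item\label{C2} A homeomorphism between domains $\Sph\setminus E$ and $\Sph\setminus F$ extends to a homeomorphism between the spaces obtained from $\Sph$ by collapsing each component of $E$, respectively $F$, to a point. Indeed, these spaces are the end compactifications of the two domains; see \cite{Sch95} and \cite[Section 3]{NY20}.
\item\label{C3} A compact set $E\subset\C$ with connected complement is removable if every conformal embedding of $\Sph\setminus E$ into $\Sph$ omits a set of area zero \cite{AB50}; see also \cite[Section 4]{You15}.
\end{enumerate}

\section{The metric defined by a norm field}\label{sec:metric}

In this section $N$ is any admissible norm field. By local boundedness, $\pi_N$ is locally Lipschitz. By the distortion bound, $N_x$ is a norm for $x\notin E$. Since every component of $\C\setminus E$ meets $\Omega$, the set $\C\setminus E$ is connected. We say that a function is \emph{flat near $E$} if it is locally constant on a neighborhood of $E$.

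\begin{lemm}\label{lem:local}
Let $x\in\Omega\setminus E$ and $0<\theta<1$. For all $y,z$ sufficiently close to $x$,
\[
N_y\ge\theta N_x\qquad\text{and}\qquad d(y,z)\ge\theta N_x(y-z).
\]
In particular, $\pi_N$ is locally bi-Lipschitz on $\Omega\setminus E$.
\end{lemm}

\begin{proof}
For $y$ near $x$, the functions $v\mapsto N_y(v)$ have a common Lipschitz constant. Lower semicontinuity at the points of a fine finite net in the unit circle therefore gives $N_y\ge\theta N_x$ on some ball $\{y:N_x(y-x)\le2r\}\subset\Omega$. Let $y,z$ lie in the concentric ball of radius $r$. A path from $y$ to $z$ has $N$-length at least $\theta N_x(y-z)$ if it stays in the larger ball, and at least $2\theta r\ge\theta N_x(y-z)$ if it does not.
\end{proof}

\begin{lemm}\label{lem:top}
If $d(x,y)=0$, then $x=y$ or $x$ and $y$ lie in the same component of $E$. If $E$ is totally disconnected, then $\pi_N$ is a homeomorphism.
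\end{lemm}

\begin{proof}
Let $A$ be the component of $E\cup\{x\}$ containing $x$, and let $W\subset\Omega$ be an open neighborhood of $A$. There is a relatively open and closed subset of the compact set $E\cup\{x\}$ that contains $A$ and lies in $W$. Hence there is $u\in C_c^\infty(W)$ that is flat near $E$ and has $u(x)=1$. The support of $\nabla u$ is a compact subset of $\Omega\setminus E$, so Lemma \ref{lem:local} gives $c>0$ with $c|\nabla u|\le\omega$ on $\Omega$. Integrating along paths, we get $d(x,y)\ge c$ for all $y\notin W$. Both claims follow, since $W$ is arbitrary.
\end{proof}

Put $J(x)=J_2(N_x)$. Comparing the unit ball of $N_x$ with disks gives
\begin{equation}\label{eq:J}
\omega^2\le J\le L^2.
\end{equation}

\begin{lemm}\label{lem:formulas}
If $\gamma$ is an absolutely continuous path in $\Omega$, then $\pi_N\circ\gamma$ has metric speed $N_{\gamma(t)}(\gamma'(t))$ for almost every $t$. For every Borel function $\rho\ge0$ on $X$,
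\begin{equation}\label{eq:area}
\int_X\rho\,d\Ha^2_d=\int_\Omega(\rho\circ\pi_N)\,J\,d\Le^2.
\end{equation}
\end{lemm}

\begin{proof}
The upper bound for the speed follows from the definition of $d$ and Lebesgue's differentiation theorem. The lower bound is trivial when $\gamma(t)\in E$. Otherwise it follows from Lemma \ref{lem:local}, letting $\theta\to1$, whenever $\gamma'(t)$ exists.

Apply this to line segments in a countable dense set of directions. By Fubini's theorem, $\md_x\pi_N=N_x$ for almost every $x$. Since $J=0$ on $E$, formula \eqref{eq:kirchheim} gives $\Ha^2_d(\pi_N(E))=0$. Every other point of $X$ has exactly one preimage by Lemma \ref{lem:top}, so \eqref{eq:kirchheim} reduces to \eqref{eq:area}.
\end{proof}

\section{Removable implies reciprocal}\label{sec:main}

Throughout this section $E$ is removable. Then $E$ is totally disconnected. Indeed, a nondegenerate component of $E$ would place $\Sph\setminus E$ inside a simply connected domain that can be mapped conformally both onto a disk and onto a square. By removability both maps would be M\"obius, which is impossible.

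By Lemma \ref{lem:top} we may therefore identify $X$ with $\Omega$, carrying its usual topology. By \eqref{eq:area} we have $d\Ha^2_d=J\,d\Le^2$, so $X$ is a metric surface and $\Ha^2_d(E)=0$.

\subsection{Approximating the coordinate functions}

The first lemma does not involve the norm field.

\begin{lemm}\label{lem:approx}
Let $\Delta$ be an open disk containing $E$ and let $e$ be a unit vector. There are functions $u_n\in C^\infty(\C)$, each flat near $E$, such that
\[
u_n(z)\to\langle z,e\rangle\quad\text{for all }z\in\Delta\setminus E,\qquad\int_\Delta|\nabla u_n-e|^2\,d\Le^2\to0.
\]
In particular, $\Le^2(E)=0$.
\end{lemm}

\begin{proof}
After a rotation, $e=(1,0)$. Exhaust $\Sph\setminus E$ by increasing domains $D_n\supset\Sph\setminus\Delta$, each bounded by finitely many disjoint analytic Jordan curves that miss $E$. Let $\varphi_n(z)=z+O(1/z)$ be the vertical slit mapping of $D_n$ from \ref{C1}. By compactness, every subsequence has a further subsequence converging locally uniformly to a conformal embedding of $\Sph\setminus E$ with the same normalization. This limit is M\"obius, hence the identity. Thus $\varphi_n(z)\to z$ locally uniformly on $\C\setminus E$.

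The function $u_n=\re\varphi_n$ has a constant boundary value on each curve of $\partial D_n$. Extend it by that constant to the inside of the curve. The extension is flat near $E$, and it is locally Lipschitz on $\C$ by the reflection principle. Now $\varphi_n(\Delta\cap D_n)$ lies inside the curve $\varphi_n(\partial\Delta)$, and $\varphi_n(z)\to z$ uniformly on $\partial\Delta$. Hence, with $\nu$ the outer unit normal of $\Delta$,
\begin{align*}
\int_\Delta|\nabla u_n|^2\,d\Le^2&=\Le^2(\varphi_n(\Delta\cap D_n))\le\Le^2(\Delta)+o(1),\\
\int_\Delta\langle\nabla u_n,e\rangle\,d\Le^2&=\int_{\partial\Delta}u_n\langle\nu,e\rangle\,ds=\Le^2(\Delta)+o(1).
\end{align*}
Expanding the square gives $\int_\Delta|\nabla u_n-e|^2\,d\Le^2\to0$. The integrand equals $1$ on $E$, so $\Le^2(E)=0$. Finally, mollifying each $u_n$ at a sufficiently small scale makes it smooth, keeps it flat near $E$, and preserves both limits.
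\end{proof}

\subsection{Local quasiconformality}

Fix a domain $U$ with compact closure in $\Omega$, and fix $H$ with $L\le H\omega$ on $U$. Let $g=1/\omega$ on $U\setminus E$ and $g=0$ elsewhere. By \eqref{eq:area} and \eqref{eq:J}, every Borel function $\rho\ge0$ satisfies
\begin{equation}\label{eq:energy}
\int_X(\rho g)^2\,d\Ha^2_d\le H^2\int_U\rho^2\,d\Le^2.
\end{equation}

\begin{lemm}\label{lem:ac}
Almost every path $\gamma$ in $(U,d)$, parametrized by $d$-arc length, is absolutely continuous in the Euclidean metric and satisfies $|\gamma'|\le g\circ\gamma$ almost everywhere.
\end{lemm}

\begin{proof}
Take $u_n$ from Lemma \ref{lem:approx} for a disk containing $U\cup E$, and put $g_n=|\nabla u_n-e|\,g$. By \eqref{eq:energy}, $g\in L^2(X)$ and $g_n\to0$ in $L^2(X)$. Pass to a subsequence as in \ref{M2}. Together with \ref{M1}, this shows that almost every $\gamma$ spends zero time in $E$ and satisfies
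\[
\int_\gamma g\,ds_d<\infty,\qquad\int_\gamma g_n\,ds_d\to0.
\]

Fix such a path, and let $T$ be the relatively open set of times at which it is outside $E$. On $T$ the path is locally Lipschitz in the Euclidean metric, by Lemma \ref{lem:local}. Lemma \ref{lem:formulas} gives $N_\gamma(\gamma')=1$, and so $|\gamma'|\le g\circ\gamma$, almost everywhere on $T$. Near each time outside $T$, the function $u_n\circ\gamma$ is constant. Hence $u_n\circ\gamma$ is Lipschitz on the whole parameter interval, and for $s<t$
\[
|u_n(\gamma(t))-u_n(\gamma(s))|\le\int_s^t(g+g_n)\circ\gamma\,d\Le^1.
\]
For $s,t\in T$, letting $n\to\infty$ yields
\[
|\langle\gamma(t)-\gamma(s),e\rangle|\le\int_s^tg\circ\gamma\,d\Le^1.
\]
Since $T$ has full measure and $\gamma$ is continuous, this holds for all $s<t$. Taking $e=(1,0)$ and $e=(0,1)$ completes the proof.
\end{proof}

\begin{prop}\label{prop:qc}
Every path family $\Gamma$ in $U$ satisfies
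\[
H^{-2}\Mod\Gamma\le\Mod_d\Gamma\le H^2\Mod\Gamma.
\]
\end{prop}

\begin{proof}
Let $\rho$ be admissible for $\Gamma$ in the Euclidean metric. By Lemma \ref{lem:ac}, we have $\int_\gamma\rho g\,ds_d\ge\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$ outside a family of $d$-modulus zero. Now \eqref{eq:energy} gives the second inequality.

Conversely, if $\rho$ is admissible for $\Gamma$ in the metric $d$, then $\rho L\chi_U$ is admissible in the Euclidean metric by Lemma \ref{lem:formulas}. As $L^2\le H^2J$ on $U$, formula \eqref{eq:area} gives the first inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:qc} says that $\pi_N$ is locally quasiconformal. To check \eqref{eq:point}, let $U$ be a Euclidean disk about $q$ with closure in $B_d(q,R)$, and let $0<a<b$ be smaller than its radius. For small $r$, every path in \eqref{eq:point} has a subpath in $U$ joining the Euclidean circles of radii $a$ and $b$ about $q$. The modulus in \eqref{eq:point} is then at most $2\pi H^2/\log(b/a)$, which tends to $0$ as $a\to0$.

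Next, let $Q$ be a quadrilateral and choose $U\supset Q$. Proposition \ref{prop:qc} gives \eqref{eq:quad} with $\kappa=H^4$, which finishes the proof of reciprocality if $N$ has globally bounded distortion. In general $H$ depends on $Q$, and we remove this dependence by a change of coordinates.

For $x\in U\setminus E$, John's theorem \cite[Lecture 3]{Bal97} gives an inner product norm $M_x$ with $M_x\le N_x\le\sqrt2M_x$. It depends continuously on the norm $N_x$, hence measurably on $x$. Write $M_x(v)$ as a positive multiple of $|v+\mu(x)\bar v|$ with $|\mu(x)|<1$. Then $(1+|\mu|)/(1-|\mu|)\le\sqrt2H$. Extend $\mu$ by zero, and let $f\colon\C\to\C$ be a quasiconformal solution of $f_{\bar z}=\mu f_z$. There are a Borel null set $Z\supset E$ and a Borel function $\lambda>0$ such that, for $x\in U\setminus Z$, the map $f$ is differentiable at $x$ and $M_x(v)=\lambda(x)|Df(x)v|$. Thus on $U\setminus Z$ we have
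\begin{equation}\label{eq:iso}
\lambda(x)|Df(x)v|\le N_x(v),\qquad J\le2\lambda^2J_f.
\end{equation}

Let $\Gamma$ be a path family in $U$ and let $\rho$ be admissible for $f\Gamma$. Put $\widetilde\rho=(\rho\circ f)/\lambda$ on $U\setminus Z$ and $\widetilde\rho=0$ elsewhere. By Proposition \ref{prop:qc}, the paths in $U$ along which $f$ is not absolutely continuous have $d$-modulus zero. By Lemma \ref{lem:ac} and \ref{M1}, it follows that for almost every $\gamma$ in $(U,d)$, parametrized by $d$-arc length, both $\gamma$ and $f\circ\gamma$ are absolutely continuous and $\gamma$ spends zero time in $Z$. The chain rule and \eqref{eq:iso} give $(\lambda\circ\gamma)\,|(f\circ\gamma)'|\le N_\gamma(\gamma')=1$ almost everywhere. Hence $\int_\gamma\widetilde\rho\,ds_d\ge\int_{f\circ\gamma}\rho\,ds\ge1$ for almost every $\gamma\in\Gamma$, and
\[
\Mod_d\Gamma\le\int_U\widetilde\rho^{\,2}J\,d\Le^2\le2\int_U(\rho\circ f)^2J_f\,d\Le^2\le2\int_\C\rho^2\,d\Le^2.
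\]
Therefore $\Mod_d\Gamma\le2\Mod f\Gamma$. The two moduli of the Euclidean quadrilateral $f(Q)$ have product $1$, so \eqref{eq:quad} holds with $\kappa=4$. \qed

\section{Reciprocal implies removable}\label{sec:converse}

Assume that $N$ is admissible and $\Ha^1_d(\pi_N(E))=0$. Let $f\colon\Sph\setminus E\to\Sph$ be a conformal embedding, normalized by a M\"obius transformation so that $f(\infty)=\infty$. Let $F\subset\C$ be the compact set that $f$ omits. By \ref{C3}, it suffices to show that $\Le^2(F)=0$ when $X$ is reciprocal.

\subsection{A lower bound for modulus}

The set $V=F\cup f(\Omega\setminus E)$ is an open neighborhood of $F$. A connected set of $\Ha^1$-measure zero is a point, so $\pi_N$ is constant on each component of $E$. By \ref{C2} and Lemma \ref{lem:top}, the map $\pi_N\circ f^{-1}$ extends to a continuous map
\[
G\colon V\to X
\]
whose fibers are the components of $F$ and the single points of $V\setminus F$. Moreover, $G(F)=\pi_N(E)$. Fix a compact set $K\subset V$ containing $F$ in its interior. Then $K'=E\cup f^{-1}(K\setminus F)$ is a compact subset of $\Omega$, so $L\le H\omega$ on $K'$ for some $H$.

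\begin{lemm}\label{lem:lower}
Let $A\subset K$ be compact, let $I$ be a nondegenerate interval, and let $\Gamma$ be a path family in $X$. Suppose that for every $t\in I$ there is a horizontal segment $\sigma_t\subset A$ at height $t$ with $G\circ\sigma_t\in\Gamma$. Then
\[
\Mod_d\Gamma\ge\frac{\Le^1(I)^2}{H^2\,\Le^2(A\setminus F)}.
\]
The same holds for vertical segments.
\end{lemm}

\begin{proof}
Let $w=(L\circ f^{-1})\,|(f^{-1})'|$ on $K\setminus F$ and $w=0$ on $F$. Then $\int_Kw^2\,d\Le^2=\int_{K'}L^2\,d\Le^2<\infty$, so $w$ is integrable on $\sigma_t$ for almost every $t$. Off $F$, the path $G\circ\sigma_t$ is locally Lipschitz with speed at most $w$. Since $\Ha^1_d(G(F))=0$, it follows from \ref{M3} that $G\circ\sigma_t$ is rectifiable for these $t$, and that any $\rho$ admissible for $\Gamma$ satisfies
\[
1\le\int_{G\circ\sigma_t}\rho\,ds_d\le\int_{\sigma_t}(\rho\circ G)\,w\,ds.
\]
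Integrate over $t$, apply the Cauchy--Schwarz inequality, and change variables by $f$. Using \eqref{eq:J} and \eqref{eq:area}, we obtain
\[
\Le^1(I)^2\le\Le^2(A\setminus F)\int_{K'}(\rho\circ\pi_N)^2L^2\,d\Le^2\le H^2\Le^2(A\setminus F)\int_X\rho^2\,d\Ha^2_d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Suppose that $X$ is reciprocal. We first show that $F$ is totally disconnected. Otherwise some component $C$ of $F$ projects onto a nondegenerate interval $I$ in a coordinate axis, say the vertical one. Let $q$ be the point $G(C)$ and let $R=\dist_d(q,G(\partial K))>0$. For $t\in I$, start at a point of $C$ at height $t$ and move to the right until the image under $G$ first reaches distance $R$ from $q$. This gives a segment in $K$ whose image belongs to the family in \eqref{eq:point} for every $r$. By Lemma \ref{lem:lower} with $A=K$, the moduli of these families have a positive lower bound independent of $r$. This contradicts \eqref{eq:point}.

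Thus $G$ is injective, and it maps every closed square $S\subset K$ with sides parallel to the axes onto a quadrilateral. Apply Lemma \ref{lem:lower} with $A=S$ in both directions. By \eqref{eq:quad},
\[
\left(\frac{\Le^2(S)}{H^2\,\Le^2(S\setminus F)}\right)^2\le\kappa.
\]
So $F$ has no Lebesgue density point, and $\Le^2(F)=0$. This proves that $E$ is removable.

Finally, the field $N_x=\min\{1,\dist(x,E)^p\}\,|\cdot|$ is admissible. For nearby points $x,y\in E$, integration along the segment between them gives $d(x,y)\le|x-y|^{p+1}$. Since $p+1>\dim_\Ha E$, we have $\Ha^{p+1}(E)=0$, and hence $\Ha^1_d(\pi_N(E))=0$. The second assertion of the theorem therefore follows from the first. \qed

\end{document}
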